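\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Calder\'on-Type Uniqueness for Stochastic Partial Differential Equations with Characteristics of Arbitrary Multiplicity}
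\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove local uniqueness in the Cauchy problem for stochastic partial differential equations of any order, with no bound on the multiplicity of the characteristics. Where the symbol of the noise does not vanish, we allow real and non-real roots of any constant multiplicity, and we need no structural condition on roots whose imaginary part is not extremal. The theorem contains that of Liu and Zhang for simple characteristics, and it covers equations for which uniqueness fails without noise. The proof rests on a Carleman estimate for Jordan blocks coupled through the noise.
\end{abstract}

\section{Introduction and the main result}

Calder\'on's theorem \cite{Cal} gives uniqueness in the non-characteristic Cauchy problem for operators with simple characteristics, and its proof extends to smooth non-real double roots. The examples of Cohen \cite{Coh} and Pli\'s \cite{Pli} show that higher multiplicity can destroy uniqueness. Positive results then depend on the regularity or the structure of the lower order terms; see \cite{Wat,Zem,Zui}.

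For stochastic partial differential equations (SPDEs), Liu and Zhang \cite{LZ1} obtained a Calder\'on-type theorem for simple characteristics. In \cite[Theorem 5.2]{LZ2} they extended it to characteristics that are at most double. Two recent works on second order equations show that noise can improve on the deterministic theory. Liao and L\"u \cite{LL} prove unique continuation across characteristic surfaces for stochastic wave equations. Bernardi and Lanconelli \cite{BL} make a weakly hyperbolic model with constant coefficients well posed by a Stratonovich perturbation. In this paper we show that, for general SPDEs, a non-degenerate noise removes the restriction on the multiplicity.

Let $w$ be a one-dimensional Brownian motion on a complete filtered probability space $(\Omega,\cF,\{\cF_t\}_{t\ge0},P)$. Let $T>0$, $m,n\ge1$, let $U$ be a neighborhood of $0\in\R^n$, and write $D=\frac1i\partial$. We study the problem posed in \cite{LZ1}:
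\begin{equation}\label{eq}
\left\{
\begin{aligned}
&\tfrac1i\,dD_t^{m-1}u=\sum_{k=0}^{m-1}\sum_{|\alpha|=m-k}a_\alpha D_x^\alpha D_t^ku\,dt\\
&\hspace{24mm}+\sum_{|\beta|<m}\big[b_\beta D^\beta_{t,x}u\,dt+c_\beta D^\beta_{t,x}u\,dw\big]&&\text{in }(0,T)\times\Omega\times U,\\
&u(0)=D_tu(0)=\dots=D_t^{m-1}u(0)=0&&\text{in }\Omega\times U.
\end{aligned}\right.
\end{equation}
The coefficients are adapted and smooth in $(t,x)\in[0,T]\times\overline U$, and each derivative is bounded uniformly in $\omega$. A solution is an adapted process $u$ such that $D_t^ku\in L^2(\Omega;C([0,T];H^{m-1-k}(U)))$ for $0\le k<m$ and the equation, integrated in time, holds in $H^{-1}(U)$.

The principal symbols of the drift and of the noise are
\[
p(t,\omega,x,\tau,\xi)=\tau^m-\sum_{k=0}^{m-1}\sum_{|\alpha|=m-k}a_\alpha\xi^\alpha\tau^k,\qquad
q(t,\omega,x,\tau,\xi)=\sum_{|\beta|=m-1}c_\beta\,(\tau,\xi)^\beta .
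\]
Let $\mathcal K$ be the support of the law of the pair of polynomials $(p,q)|_{t=0,x=0}$. It is compact, and it is a single point if $\cF_0$ is trivial. For $(p_*,q_*)\in\mathcal K$, let $\Omega_\ve\in\cF_0$ be the event that $(p,q)|_{t=0,x=0}$ is at distance less than $\ve$ from $(p_*,q_*)$.

Let $\xi_*\in\R^n\setminus\{0\}$ and let $\tau_*$ be a root of $p_*(\cdot,\xi_*)$. We call $\tau_*$ \emph{lowest} if no root of $p_*(\cdot,\xi_*)$ has smaller imaginary part. We call it \emph{regular} if there is $\ve>0$ with the following property: for a.e.\ $\omega\in\Omega_\ve$ and $t+|x|+|\xi-\xi_*|<\ve$, the polynomial $p(t,\omega,x,\cdot,\xi)$ has at most one distinct root in the disc $|\tau-\tau_*|<\ve$, and that root is real if $\tau_*$ is real. Thus a regular root does not split, and a regular real root stays real. We consider three alternatives:

\begin{enumerate}
\item[\bf(A1)] $\tau_*$ is regular, and it is either simple, or double and non-real;
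\item[\bf(A2)] $\tau_*$ is regular, of any multiplicity, and $q_*(\tau_*,\xi_*)\ne0$;
\item[\bf(A3)] $\tau_*$ is not lowest, and $q_*(\tau_*,\xi_*)\ne0$.
\end{enumerate}

\begin{theorem}\label{main}
Assume that, for all $(p_*,q_*)\in\mathcal K$ and $|\xi_*|=1$, every root $\tau_*$ of $p_*(\cdot,\xi_*)$ with $\Im\tau_*\le0$ satisfies at least one of {\rm(A1)--(A3)}. Then there are $T'>0$ and a neighborhood $U'\subset U$ of the origin such that every solution of \eqref{eq} vanishes a.s.\ in $(0,T')\times U'$.

If moreover $q_*(\tau_*,\xi_*)\neq0$ whenever such a root is both lowest and multiple, then the conclusion holds for coefficients $b_\beta$ that are only bounded and progressively measurable.
\end{theorem}

The theorem of \cite{LZ1} assumes that all roots are simple (H1), that non-real roots stay away from the real axis (H2), and that distinct roots stay apart (H3). Conditions (H2) and (H3) make every root regular, so that theorem falls under (A1), which is the classical condition. What goes beyond \cite{LZ1,LZ2} is (A2) and (A3). Under (A2) the multiplicity is unrestricted. Under (A3) the root may also split, fail to be differentiable, or cross the real axis. Here are three examples.

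\begin{enumerate}
\item For $n=1$ and a constant $c\ne0$, uniqueness holds for $d\partial_tu+b\,\partial_xu\,dt=c\,\partial_xu\,dw$ with any bounded $b$. For $c=0$ it fails for some smooth $b$ (\cite{Coh}, \cite[Section 8.9]{H63}).
\item If $p=(\tau^2+|\xi|^2)^k$ and $q=c\tau^{2k-1}$ with $c\ne0$, uniqueness holds for every $k$ and all bounded $b_\beta$. Without noise this is false already for $k=3$; see the introduction of \cite{Wat}.
\item Let $n=1$, $q=\xi^{m-1}$ and $p=(\tau^2+C^2\xi^2)\tilde p$. Uniqueness holds for an arbitrary monic principal symbol $\tilde p$ of degree $m-2$, once $C$ is large.
\end{enumerate}

Neither of the two requirements in (A2), or in (A3), can be omitted. For the condition on $q_*$ in (A2), this follows from the first example. For the others, take a smooth operator $D_t-a(t,x)D_x$ with a solution $u_0$ that violates uniqueness (\cite{Coh}, \cite[Section 8.9]{H63}). Then $e^{iw(t)+t/2}u_0$ solves \eqref{eq} with $m=1$ and $q=1$. Also, $u_0$ solves the noiseless equation $(D_t^2+C^2D_x^2)(D_t-aD_x)u_0=0$, whose lowest root is simple and non-real for large $C$.

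Two mechanisms lie behind the theorem. First, an adapted solution cannot put much noise into a mode that grows faster than the Carleman weight decays. In the presence of such a mode the noise term is small, and this gives a second equation for $u$, which we use under (A3). Second, at a root of multiplicity $r$ and at frequency $\lambda$, the noise adds about $\kappa=\lambda^{(2r-2)/(2r-1)}$ to the mean square growth rate. The terms $b_\beta$ change this rate only by $O(\kappa^{1/2})$, which a convex weight can absorb. This is the reason for (A2).

The reduction to a first order system follows \cite{Cal,LZ1}. Freezing coefficients on the scale $\mu^{-1/2}$, where $\mu$ is the Carleman parameter, is H\"ormander's method \cite{H59}. Passing from non-resonant linear weights to a convex weight is also a known device; compare \cite{H83}. The favorable sign of an It\^o correction is basic for backward equations \cite{PP} and is central in \cite{LL}. The function $\Phi$ in Lemma \ref{frozen} comes from the criterion for mean square stability in \cite{WB}.

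\section{Stochastic pseudo-differential systems}

In this section we prove the estimates for first order systems that are needed for Theorem \ref{main}. They involve parameters
\[
K\ge K_0,\qquad \lambda\ge\mu\ge\mu_0(K),\qquad 0<T_0\le 1/K,
\]
where $K_0$ and $\mu_0(K)\ge K^2$ are sufficiently large. We put
\[
\ell=(K\mu)^{1/2},\qquad \delta=\ell/\mu,\qquad\text{so that}\quad \ell\delta=K,\quad \lambda\delta\ge\ell,\quad\delta\le1 .
\]
The constants in $\lesssim$, $\sim$ and $O(\cdot)$ are deterministic and independent of $K,\mu,\lambda,T_0$.

\begin{definition}
A symbol is an adapted function $\sfa(t,\omega,X)$, $X=(x,\eta)\in\R^{2n}$, that is smooth in $(t,X)$ and bounded, with each derivative, uniformly in $\omega$ and in the parameters. We write $\Op(\sfa)=\sfa^w(t,\omega,x,D_x/\lambda)$ for its Weyl quantization.
\end{definition}

We use the semiclassical calculus \cite[Chapter 4]{Zw} for fixed $(t,\omega)$. In particular, real symbols give self-adjoint operators, $\Op(\sfa)\Op(\sfb)=\Op(\sfa\sfb)+O(\lambda^{-1})$ on $L^2$, and the norm of $\Op(\sfa)$ is at most $C\sup|\sfa|+O(\lambda^{-1/2})$, with $C$ independent of $\sfa$.

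Write $\la f,g\ra=\E\int_0^{T_0}\int_{\R^n}f\cdot\bar g\,dx\,dt$ and $\|f\|^2=\la f,f\ra$. An It\^o process with components in $L^2(\R^n)$ is \emph{admissible} if its drift and diffusion have finite norm and it vanishes at $t=0$ and $t=T_0$. For admissible processes with $dz=f\,dt+g\,dw$ and $dz'=f'dt+g'dw$, It\^o's formula gives
\begin{equation}\label{ito}
\la f,z'\ra+\la z,f'\ra+\la g,g'\ra=0 .
\end{equation}
We start with three standard consequences. The last is a form of the Carleman estimate of \cite{LZ1}.

\begin{lemma}\label{basic}
Let $z$ be admissible. In {\rm(i)} and {\rm(ii)}, let $dz=(\lambda B(t)z+f)dt+g\,dw$, where the adapted operator $B(t)$ is sufficiently close in norm to a fixed matrix $B_*$.
\begin{enumerate}
\item[\rm(i)] If the eigenvalues of $B_*$ have negative real parts, then $\|z\|\lesssim\lambda^{-1}\|f\|+\lambda^{-1/2}\|g\|$.
\item[\rm(ii)] If they have positive real parts, then $\lambda^{1/2}\|z\|+\|g\|\lesssim\lambda^{-1/2}\|f\|$.
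\item[\rm(iii)] If $dz=[\Op(i\lambda\sfa+\mu\sfb)+K\mu t]z\,dt+f\,dt+g\,dw$ with real scalar symbols $\sfa,\sfb$, then $\ell\|z\|\lesssim\|f\|+\mu^{1/2}\|g\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply \eqref{ito} with $z'=Qz$. For (i) and (ii), let $Q$ be the positive definite matrix with $QB_*+B_*^*Q=-I$ and $+I$, respectively. Then
\[
\lambda\la(QB+B^*Q)z,z\ra+2\Re\la Qz,f\ra+\la Qg,g\ra=0,
\]
and both claims follow from the Cauchy--Schwarz inequality. For (iii), take $Q=\mu\Op(\sfb)+K\mu t$, which has norm $O(\mu)$. Then
\[
\la(\partial_tQ+i\lambda[Q,\Op(\sfa)])z,z\ra+2\|Qz\|^2+2\Re\la Qz,f\ra+\la Qg,g\ra=0,
\]
and the first term is at least $(K-C)\mu\|z\|^2$.
\end{proof}

We turn to Jordan blocks coupled through the noise. Let $J$ be a finite set and let $r_j\ge1$, $j\in J$, be integers with sum at most $m$. On $\mathbb C^{r_j}$, let $S$ be the shift given by $Se_a=e_{a+1}$ and $Se_{r_j}=0$. Consider admissible processes $z_j=(z_{j,1},\dots,z_{j,r_j})^\top$ such that
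\begin{equation}\label{sys}
\begin{aligned}
dz_j&=\big[\Op(i\lambda\sfa_j+\mu\sfb_j+E_j)+K\mu t+\lambda S\big]z_j\,dt+f_j\,dt+(e_1G+g_j)\,dw,\\
G&=\sum_{j\in J}\Op(\gamma_j)z_j+g_0 .
\end{aligned}
\end{equation}
Here $\sfa_j,\sfb_j$ are real scalar symbols with $|\sfa_j-\sfa_k|\gtrsim1$ for $j\ne k$. The $E_j$ are matrix symbols and the $\gamma_j=(\gamma_{j,1},\dots,\gamma_{j,r_j})$ are rows of symbols. We assume that $J$ is divided into
\begin{itemize}
\item \emph{non-degenerate} indices, for which $r_j=1$ or $|\gamma_{j,r_j}|\gtrsim1$, and
\item \emph{degenerate} indices, for which $r_j=2$. If there is such an index, we require $\lambda\lesssim\mu$.
\end{itemize}
Let $z=(z_j)$, $f=(f_j)$ and $g=(g_0,(g_j))$. Let $z^\flat$ be $z$ without the components $z_{j,2}$ with $j$ degenerate.

\begin{proposition}\label{core}
Under these assumptions,
\[
\|G\|+\|z^\flat\|+\mu^{-1/4}\|z\|\lesssim K^{-1/2}\big(\|f\|+\mu^{1/2}\|g\|\big).
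\]
\end{proposition}

The proof uses two lemmas. The first treats frozen coefficients, in rescaled variables. Fix $t_0\in[0,T_0)$. Define $\la\cdot,\cdot\ra_0$ and $\|\cdot\|_0$ by replacing $\E$ with $\E(\cdot\,|\cF_{t_0})$. Identity \eqref{ito} holds a.s.\ for $\la\cdot,\cdot\ra_0$ if the processes vanish for $t\le t_0$. Let the real numbers $\alpha_j,\beta_j,\rho_j$ and the rows $\theta_j\in\mathbb C^{r_j}$ be bounded and $\cF_{t_0}$-measurable, and assume
\begin{equation}\label{par}
\begin{gathered}
|\alpha_j-\alpha_k|\gtrsim1\ \ (j\ne k),\qquad |\beta_j|\lesssim\mu,\qquad \ell+|\beta_j|\le\rho_j\lesssim\lambda,\\
|\theta_j|\lesssim1,\qquad \rho_j|\theta_j|^2\lesssim\lambda^{1-1/(2m)},\qquad \frac{\ell+|\beta_j|}{\rho_j}+|\theta_{j,r_j}|\gtrsim1 .
\end{gathered}
\end{equation}
Put $B_j=i\lambda\alpha_j+\beta_j+\rho_jS$ and
\[
\Phi(\sigma)=\int_0^\infty e^{2\sigma t}\Big|\sum_j\rho_j^{1/2}\theta_je^{tB_j}e_1\Big|^2dt\in[0,\infty],\qquad\sigma\in\R .
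\]

\begin{lemma}\label{frozen}
Let $A_j(t)$ be adapted bounded self-adjoint operators on $L^2(\R^n)$. Let $y_j$, with $r_j$ components, and $h_j$, scalar, be admissible, vanish for $t\le t_0$, and satisfy
\begin{align*}
dy_j&=\big[(i\lambda A_j+\beta_j+\rho_jS)y_j+f_j\big]dt+\rho_j^{1/2}(e_1G+g_j)\,dw,\\
dh_j&=(i\lambda\alpha_jh_j+f_j')\,dt+g_j'\,dw,\qquad G=\sum_j(\theta_jy_j+h_j)+g_0 .
\end{align*}
Almost surely on the event
\begin{equation}\label{good}
|\beta_j|\ge\ell\ \text{ for all }j,\qquad \Phi(\sigma)\ne1\ \text{ for all }|\sigma|\le\ell/2,
\end{equation}
we have $\|y\|_0+\|G\|_0\lesssim\mathcal Q$, where
\begin{align*}
\mathcal Q={}&\sum_j\Big(\frac{\|f_j\|_0}{\ell+\delta\rho_j}+\Big(\frac{\rho_j}K\Big)^{1/2}\|h_j\|_0\Big)\\
&+\frac1\delta\Big(\|g_0\|_0+\sum_j\big(\|(A_j-\alpha_j)y_j\|_0+\|g_j\|_0+\|g_j'\|_0+\lambda^{-1}\|f_j'\|_0\big)\Big).
\end{align*}
\end{lemma}

\begin{proof}
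Since $\|G\|_0\lesssim\|y\|_0+\mathcal Q$, it suffices to bound $\|y\|_0$. We use only finitely many instances of \eqref{ito} and of the Cauchy--Schwarz inequality, so we may argue at a fixed $\omega$. These relations are homogeneous. Hence it suffices to obtain a contradiction from $\|y\|_0=1$ and $\mathcal Q\le\ve$, where $\ve$ is a small constant. Put
\[
\Gamma=\|G\|_0^2\lesssim1,\qquad Y_{jk}=\big(\la y_{j,a},y_{k,a'}\ra_0\big)_{a,a'},\qquad \Theta=\sum_j|\theta_j|^2/\rho_j\lesssim\ell^{-1},
\]
and let $\cL_{jk}Y=B_jY+YB_k^*$.

\emph{Step 1. Moment equations.} By \eqref{ito},
\begin{equation}\label{lyap}
\cL_{jk}Y_{jk}+(\rho_j\rho_k)^{1/2}\Gamma e_1e_1^*=
\begin{cases}O(\ve(\ell+\delta\rho_j)),&j=k,\\ O(\ve\lambda\delta),&j\ne k.\end{cases}
\end{equation}
For $j=k$ the terms containing $A_j$ cancel by self-adjointness. For $j\ne k$ we have replaced $A_j,A_k$ by $\alpha_j,\alpha_k$. In the latter case $\cL_{jk}$ is a scalar of modulus $\gtrsim\lambda$ plus a nilpotent map of norm $\lesssim\lambda$, so $\cL_{jk}^{-1}=O(\lambda^{-1})$.

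For $k\ne j$, \eqref{ito} also gives $(B_k-i\lambda\alpha_j)\la y_k,h_j\ra_0=O(\ve\lambda\delta)$. By the same reasoning, $\la y_k,h_j\ra_0=O(\ve\delta)$. Moreover $\|h_j\|_0^2\le\ve^2\delta\ell/\rho_j\le\ve^2\delta$, and so $|\la\theta_jy_j,h_j\ra_0|\le\ve(\delta+\ell\Theta)$. Expanding $\|G\|_0^2$, we obtain
\begin{equation}\label{out}
\Gamma=\sum_{j,k}\theta_jY_{jk}\theta_k^*+O\big(\ve(\delta+\ell\Theta)\big).
\end{equation}

\emph{Step 2. A lower bound for $\Gamma$.} For $r\times r$ matrices $Y\ge0$ we have
\begin{equation}\label{obs}
|Y|\lesssim|2bY+SY+YS^*|+\theta Y\theta^*,
\end{equation}
uniformly for $(b,\theta)\in\R\times\mathbb C^r$ in a compact set on which $(b,\theta_r)\neq0$. By compactness, it is enough to check that the right side vanishes only for $Y=0$. If $b\ne0$, the map $Y\mapsto2bY+SY+YS^*$ is invertible. If $b=0$ and $SY+YS^*=0$, then $e^{tS}Ye^{tS^*}=Y$, so the polynomial $e^{tS}Y^{1/2}$ is bounded in $t$. Hence $SY^{1/2}=0$ and $Y$ is a multiple of $e_re_r^*$. Then $\theta Y\theta^*=0$ forces $Y=0$.

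By \eqref{lyap}, $|Y_{jk}|\lesssim\Gamma+\ve$ for $j\ne k$, and $\rho_j^{-1}|\cL_{jj}Y_{jj}|\lesssim\Gamma+\ve$. Then \eqref{out} gives $\theta_jY_{jj}\theta_j^*\lesssim\Gamma+\ve$. By \eqref{par} and $|\beta_j|\ge\ell$, we may apply \eqref{obs} with $b=\beta_j/\rho_j$. This yields $1=\sum_j\operatorname{tr}Y_{jj}\lesssim\Gamma+\ve$. Thus $\Gamma\sim1$.

\emph{Step 3. $\Phi(0)$ is close to $1$.} The $(1,1)$ entry of \eqref{lyap} with $j=k$ reads
\[
2\beta_j\|y_{j,1}\|_0^2+\rho_j\Gamma=O(\ve\rho_j).
\]
Therefore $\beta_j<0$ and $\rho_j\sim|\beta_j|\lesssim\mu$ for every $j$. In particular $\cL_{jj}^{-1}=O(\rho_j^{-1})$. By \eqref{out}, $\sum_j|\theta_j|^2\gtrsim1$. Hence $\Theta\gtrsim\mu^{-1}$, that is, $\delta\lesssim\ell\Theta$. Now solve \eqref{lyap} for $Y_{jk}$, using
\[
-\cL_{jk}^{-1}(e_1e_1^*)=\int_0^\infty e^{tB_j}e_1e_1^*e^{tB_k^*}dt,
\]
and substitute in \eqref{out}. The result is $\Gamma=\Gamma\Phi(0)+O(\ve(\delta+\ell\Theta))$. Thus
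\begin{equation}\label{near}
|\Phi(0)-1|\lesssim\ve\ell\Theta .
\end{equation}

\emph{Step 4. $\Phi$ takes the value $1$.} Let $|\sigma|\le\ell/2$. Then $-\frac32\rho_j\le\beta_j+\sigma<0$, so $\Phi$ is finite and smooth there. Expand the square in $\Phi'(\sigma)$. The $j$th diagonal term is at least
\[
\frac2{\rho_j}\int_0^\infty te^{-3t}\Big|\sum_a\theta_{j,a}\frac{t^{a-1}}{(a-1)!}\Big|^2dt\gtrsim\frac{|\theta_j|^2}{\rho_j}.
\]
The term with $j\ne k$ is
\[
2(\rho_j\rho_k)^{1/2}\theta_j\big[(\cL_{jk}+2\sigma)^{-2}e_1e_1^*\big]\theta_k^*=O(\lambda^{-1-1/(2m)})=O(\lambda^{-1/(2m)}\Theta).
\]
Hence $\Phi'\gtrsim\Theta$ on this interval. For small $\ve$, \eqref{near} gives $\Phi(-\ell/2)<1<\Phi(\ell/2)$, which contradicts \eqref{good}.
\end{proof}

The second lemma concerns localization in phase space. Choose a real $\psi\in C_0^\infty(0,2)$ with $\sum_{k\in\mathbb Z}\psi(\cdot-k)^2=1$, and write $\psi(x)=\prod_k\psi(x_k)$ for $x\in\R^n$. For $\nu=(\nu_1,\nu_2)\in\mathbb Z^n\times\mathbb Z^n$, put
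\[
X_\nu=\mu^{-1/2}\nu,\qquad \Psi_\nu=\psi(\mu^{1/2}\lambda^{-1}D_x-\nu_2)\,\psi(\mu^{1/2}x-\nu_1).
\]
Then $\sum_\nu\Psi_\nu^*\Psi_\nu$ is the identity. We call a family $(T_\nu)$ \emph{localized} if $T_\nu$ is the Weyl quantization of $\mathsf t_\nu(\mu^{1/2}X-\nu)$, where the $\mathsf t_\nu$ lie in a bounded subset of $\mathcal S(\R^{2n})$ that is independent of all parameters.

\begin{lemma}\label{loc}
The family $(\Psi_\nu)$ is localized. Let $(T_\nu)$ be localized, let $\sfa$ be a scalar symbol, and let $|t-t'|\le2\mu^{-1/2}$. Then, with $A=\Op(\sfa(t))$, the families
\[
T_\nu A,\qquad \mu^{1/2}T_\nu\big(A-\sfa(t',X_\nu)\big),\qquad \mu^{1/2}\big(A-\sfa(t',X_\nu)\big)T_\nu,\qquad \lambda\mu^{-1/2}[T_\nu,A]
\]
are localized. If positive numbers $\varpi_\nu$ satisfy $\varpi_\nu\lesssim\varpi_{\nu'}(1+|\nu-\nu'|)^m$, then
\[
\sum_\nu\varpi_\nu^2|T_\nu v|_{L^2}^2\lesssim\sum_\nu\varpi_\nu^2|\Psi_\nu v|_{L^2}^2 .
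\]
\end{lemma}

\begin{proof}
The dilation $x\mapsto\mu^{1/2}x$ leads to the semiclassical calculus with parameter $\mu/\lambda\le1$ in the variable $\tilde X=\mu^{1/2}X$. There, a localized family has symbols bounded in $S((1+|\tilde X-\nu|)^{-k})$ for every $k$. The function $\mu^{1/2}(\sfa(t,X)-\sfa(t',X_\nu))$ is bounded in $S(1+|\tilde X-\nu|)$. In this calculus order functions multiply under composition, and a commutator gains the factor $\mu/\lambda$ \cite[Theorem 4.18]{Zw}. This proves the assertions on localized families. Together with $L^2$ boundedness \cite[Theorem 4.23]{Zw}, it also shows that $T_\nu\Psi_{\nu'}^*$ has norm $O((1+|\nu-\nu'|)^{-k})$ for every $k$. Now write $T_\nu v=\sum_{\nu'}T_\nu\Psi_{\nu'}^*\Psi_{\nu'}v$ and apply Schur's test.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
Write $\cR=\|f\|+\mu^{1/2}\|g\|$. The case $J=\emptyset$ is trivial.

\emph{Step 1. Weights.} Define
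\[
\Delta_a(\rho)=\rho^{1/2}(\rho/\lambda)^{a-1},\qquad \kappa_j=\big(\lambda^{r_j-1}|\gamma_{j,r_j}|\big)^{2/(2r_j-1)},
\]
\[
\rho_j(t,X)=\ell+|\mu\sfb_j(t,X)+K\mu t|+\kappa_j(t,X).
\]
Note that $\Delta_{r_j}(\kappa_j)=|\gamma_{j,r_j}|$. Whenever $\ell+\kappa_j\le\rho\lesssim\lambda$, the values $\Delta_a=\Delta_a(\rho)$ satisfy
\begin{equation}\label{w1}
\rho^{1/2}=\Delta_1\gtrsim\dots\gtrsim\Delta_{r_j}\gtrsim
\begin{cases}1,&j\text{ non-degenerate},\\ \mu^{-1/4},&j\text{ degenerate},\end{cases}
\end{equation}
and
\begin{equation}\label{w2}
\frac{\rho^{1/2}}{\ell+\delta\rho}\lesssim K^{-1/2}\min(1,\Delta_{r_j}).
\end{equation}
Indeed, the left side of \eqref{w2} is at most $(\ell\delta)^{-1/2}=K^{-1/2}$. For degenerate $j$ it is also at most $\Delta_2\lambda/(\rho\ell)\lesssim\Delta_2/K$. Next,
\begin{equation}\label{temp}
\rho_j(t,X)\lesssim\rho_j(t,X')(1+\mu^{1/2}|X-X'|).
\end{equation}
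Only the term $\kappa_j$ needs comment. For non-degenerate $j$, $1+\kappa_j$ is comparable to a fixed power of $\lambda$. For degenerate $j$, the values of $\kappa_j$ at two points of $[0,T_0]\times\R^{2n}$ at distance $d$ differ by $O((\mu d)^{2/3})=O(1+\mu d)$. Put
\[
\cN^2=\sum_{j,a,\nu}\|\Delta_a(\rho_j(t,X_\nu))\Psi_\nu z_{j,a}\|^2<\infty .
\]
By \eqref{w1}, $\|z^\flat\|+\mu^{-1/4}\|z\|\lesssim\cN$. Since $K$ is large, it suffices to prove
\begin{equation}\label{goal}
\cN+\|G\|\lesssim K^{-1/2}(\cN+\cR).
\end{equation}

\emph{Step 2. Freezing.} Let $I$ run over the intervals $[0,T_0]\cap\mu^{-1/2}[k,k+2]$, $k\in\mathbb Z$, of positive length. Let $t_I=\min I$ and $\psi_I(t)=\psi(\mu^{1/2}t-k)$. For integers $0\le N\le2\mu/\ell$, put $\zeta_N(t)=e^{-(\ell t-N)^2/2}$. Multiplication by $\zeta_N$ replaces the term $K\mu t$ in \eqref{sys} by the constant $N\ell$. For $\iota=(I,\nu,N)$, set $t_0=t_I$ and
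\begin{gather*}
\alpha_j=\sfa_j(t_I,X_\nu),\qquad \beta_j=\mu\sfb_j(t_I,X_\nu)+N\ell,\qquad \rho^\iota_j=\ell+|\beta_j|+\kappa_j(t_I,X_\nu),\\
\Delta^j=\diag\big(\Delta_a(\rho_j^\iota)\big)_{1\le a\le r_j},\qquad \theta_j=\gamma_j(t_I,X_\nu)(\Delta^j)^{-1}.
\end{gather*}
These satisfy \eqref{par} with $\rho_j=\rho_j^\iota$. In fact, $|\theta_{j,r_j}|=(\kappa_j/\rho_j^\iota)^{r_j-1/2}$, the other entries of $\theta_j$ are bounded by \eqref{w1}, and
\[
\rho_j^\iota|\theta_j|^2\lesssim\min\big(\rho^\iota_j,(\lambda/\rho^\iota_j)^{2r_j-2}\big)\le\lambda^{1-1/(2r_j-1)}.
\]
Let $\Omega^\iota\in\cF_{t_I}$ be the event \eqref{good}. Since $\Delta^j\lambda S(\Delta^j)^{-1}=\rho_j^\iota S$, we have
\[
\Phi(\sigma)=\int_0^\infty e^{2(\sigma+N\ell)t}\Big|\sum_j\gamma_je^{t(i\lambda\sfa_j+\mu\sfb_j+\lambda S)}e_1\Big|^2dt,
\]
with the symbols evaluated at $(t_I,X_\nu)$. For fixed $(\omega,I,\nu)$ this is a function of $\sigma+N\ell$. It is either zero or strictly increasing where finite, so it takes the value $1$ at most once. Consequently $\omega\notin\Omega^\iota$ for at most $2m+2$ values of $N$. Recall that $\ell T_0\le\mu/\ell$ and that $\mu/\ell$ is large. So for every $t$ there is an $N$ in our range with $|\ell t-N|\le2m+3$ and $\omega\in\Omega^\iota$.

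For $t\in I$, the argument for \eqref{temp} shows that $\rho_j^\iota/\rho_j(t,X_\nu)$ and its inverse are $O(1+|\ell t-N|)$. Let $\varpi$ be $1$ or one of the functions $\Delta_a$. Summing first in $N$, then in $\nu$ by Lemma \ref{loc}, and then in $I$, we get for any process $v$
\begin{equation}\label{sum}
\sum_\iota\|1_I\zeta_N\varpi(\rho_j^\iota)T_\nu v\|^2
\lesssim\sum_\nu\|\varpi(\rho_j(t,X_\nu))\Psi_\nu v\|^2
\lesssim\sum_\iota\|1_{\Omega^\iota}\psi_I\zeta_N\varpi(\rho_j^\iota)\Psi_\nu v\|^2 .
\end{equation}
Here and below, $T_\nu$ stands for any localized family, which may depend on $t,\omega,I$.

\emph{Step 3. The errors.} Put $\zeta=\psi_I\zeta_N$. We apply Lemma \ref{frozen} to
\[
A_j=\Op(\sfa_j),\qquad y_j=\zeta\Delta^j\Psi_\nu z_j,\qquad G^\iota=\zeta\Psi_\nu G .
\]
Call a family indexed by $\iota$ \emph{small} if the sum of its squared norms is $O(K^{-1}(\cN+\cR)^2)$. We check, by the first inequality in \eqref{sum}, that each term in $\mathcal Q$ is small.

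The sources in the equation for $y_j$ are
\[
f_j^\iota=\zeta\Delta^j\Psi_\nu\big(f_j+\Op(E_j)z_j\big)+\mu^{1/2}1_I\zeta_N\Delta^jT_\nu z_j,\qquad
g_j^\iota=\zeta(\rho_j^\iota)^{-1/2}\Delta^j\Psi_\nu g_j,
\]
where
\[
\mu^{1/2}T_\nu=\psi_I'\Psi_\nu+i\lambda\psi_I[\Psi_\nu,A_j]+\mu\psi_I\Psi_\nu\big(\Op(\sfb_j)-\sfb_j(t_I,X_\nu)\big).
\]
This $T_\nu$ is localized by Lemma \ref{loc}, and it acts on each component separately. By \eqref{w1}, \eqref{w2} and $\mu^{1/2}/\ell=K^{-1/2}$, the family $f_j^\iota/(\ell+\delta\rho_j^\iota)$ is small. Since $\delta^{-1}=K^{-1/2}\mu^{1/2}$, so are $\delta^{-1}g_j^\iota$ and $\delta^{-1}(A_j-\alpha_j)y_j=K^{-1/2}\zeta\Delta^jT_\nu z_j$.

Next, the family $T_\nu^{j,a}=\mu^{1/2}\Psi_\nu(\Op(\gamma_{j,a})-\gamma_{j,a}(t_I,X_\nu))$ is localized for $t\in I$, and
\[
G^\iota-\sum_j\theta_jy_j=\zeta\Psi_\nu g_0+\mu^{-1/2}\zeta\sum_{j,a}T_\nu^{j,a}z_{j,a}.
\]
Let $h_j=\mu^{-1/2}\zeta T_\nu^{j,2}z_{j,2}$ for degenerate $j$, and $h_j=0$ otherwise. Let $g_0^\iota$ be the rest of the right side. It involves only $g_0$ and $z^\flat$, so $\delta^{-1}g_0^\iota$ is small.

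It remains to treat $h_j$ for degenerate $j$, where $\lambda\sim\mu$. For $\rho\ge\ell$ we have $(\rho/\mu)^{1/2}\lesssim\Delta_2(\rho)$. Hence $(\rho_j^\iota/K)^{1/2}h_j$ is small. The equation for $h_j$ holds with
\begin{align*}
g_j'&=\mu^{-1/2}\zeta T_\nu^{j,2}g_{j,2},\\
f_j'&=1_I\zeta_NT_\nu z_{j,2}+\mu^{-1/2}\zeta T_\nu^{j,2}\big(\beta_jz_{j,2}+\lambda z_{j,1}+(\Op(E_j)z_j)_2+f_{j,2}\big),
\end{align*}
where the localized family $T_\nu$ is now given by
\[
\mu^{1/2}T_\nu=\partial_t(\psi_IT_\nu^{j,2})+\psi_IT_\nu^{j,2}\big[i\lambda(A_j-\alpha_j)+\mu(\Op(\sfb_j)-\sfb_j(t_I,X_\nu))\big].
\]
The family $\delta^{-1}g_j'$ is small. At $\rho=\rho_j^\iota$ we have $1\lesssim\mu^{1/4}\Delta_2$, $|\beta_j|\le\rho\lesssim\mu\Delta_2$ and $\lambda\lesssim\mu\Delta_1$. Thus $\sum_\iota\|f_j'\|^2\lesssim\mu\cN^2+\|f\|^2$. As $\lambda\delta\ge\ell$, the family $(\lambda\delta)^{-1}f_j'$ is small too.

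Finally, square the estimate of Lemma \ref{frozen}, multiply by $1_{\Omega^\iota}$, take expectations and sum over $\iota$. By the second inequality in \eqref{sum}, we obtain \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first prove a Carleman estimate for smooth coefficients. Fix $(p_*,q_*)\in\mathcal K$. After multiplication by a cutoff equal to $1$ near the origin, the coefficients are defined for all $x\in\R^n$. Choose a real $\varphi\in C_0^\infty(\R^n)$ with $\varphi(x)=|x|^2$ for $|x|\le1$, and put
\[
\phi(t,x)=-t+\tfrac12Kt^2-\varphi(x).
\]
The term $\varphi$ replaces the Holmgren change of variables, which would not preserve the filtration. We work on an event $\Omega_{\ve_0}$, with the probability $P(\cdot\,|\Omega_{\ve_0})$. Since $\Omega_{\ve_0}\in\cF_0$, the process $w$ remains a Brownian motion.

\begin{proposition}\label{carl}
Under the first assumption of Theorem \ref{main}, there is $\ve_0>0$ such that the following holds for $K\ge K_0$, $T_0=\ve_0/K$ and $\mu\ge\mu_0(K)$. Let $v$ solve \eqref{eq} on $(0,T_0)$ with $F\,dt+F'dw$ added to the right side, where $F,F'$ are adapted and square integrable. Assume that $v=0$ for $|x|\ge\ve_0$ and that $D_t^kv(T_0)=0$ for $k<m$. Then
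\begin{equation}\label{ce}
\mu^{-1/4}\sum_{|\beta|<m}\|e^{\mu\phi}D_{t,x}^\beta v\|\lesssim K^{-1/2}\big(\|e^{\mu\phi}F\|+\mu^{1/2}\|e^{\mu\phi}F'\|\big).
\end{equation}
Under the additional assumption of Theorem \ref{main}, the factor $\mu^{-1/4}$ can be omitted.
\end{proposition}

\begin{proof}
\emph{Step 1. Local normal form.} For $s\ge0$, let $\mathbf p$ and $\mathbf q$ be the polynomials in $\tau$ obtained from $p$ and $q$ by substituting $\xi=\eta-is\nabla\varphi(x)$. Later we take $s=\mu/\lambda$. We identify a polynomial of degree less than $m$ with the row of its coefficients. Let $M$ be the companion matrix of $\mathbf p$, so that right multiplication by $M$ is multiplication by $\tau$ modulo $\mathbf p$.

Fix a point $(\eta_*,s_*)$ of the compact set
\[
\Sigma=\{(\eta,s):s\ge0,\ \tfrac14\le|(\eta,s)|\le1\}.
\]
Call a root $\tau_*$ of $p_*(\cdot,\eta_*)$ \emph{stable}, \emph{critical} or \emph{unstable} according as $\Re(i\tau_*-s_*)$ is negative, zero or positive. If $\eta_*=0$, all roots are stable. By homogeneity, every critical root therefore satisfies one of (A1)--(A3). We divide the roots into groups $+$, $-$ and $J$, some of which may be empty.

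\begin{itemize}
\item \emph{Case I: there is an unstable root.} The group $+$ consists of the unstable roots, $J$ of the critical roots at which $q_*$ vanishes, and $-$ of the others. The roots in $J$ satisfy (A1).
\item \emph{Case II: there is no unstable root.} The group $-$ consists of the stable roots and $J$ of the critical ones. The latter are lowest, so they satisfy (A1) or (A2).
\end{itemize}

In both cases the roots in $J$ are regular. Let $r_j$ be their multiplicities. Call $j\in J$ degenerate if $r_j>1$ and $q_*$ vanishes at that root. Then $r_j=2$ and $s_*>0$, by (A1).

Let $\ve_*$ be small, let $\omega\in\Omega_{\ve_*}$, and let $(t,x,\xi)$ be close to $(0,0,\eta_*)$, with $\xi$ complex. Contour integrals around the roots give a factorization $p=p_+p_-\prod_{j\in J}p_j$ into monic polynomials. Their coefficients are smooth in $(t,x)$ and holomorphic in $\xi$, with uniform bounds. Let $\tau_j$ be the mean of the roots of $p_j$. By regularity, $p_j=(\tau-\tau_j)^{r_j}$ for real $\xi$, and hence for complex $\xi$.

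Now substitute $\xi=\eta-is\nabla\varphi(x)$, and put
\[
\sfa_j=\Re\tau_j,\qquad \sfb_j=-1-s^{-1}\Im\tau_j,\qquad\text{so that}\quad i\lambda\tau_j-\mu=i\lambda\sfa_j+\mu\sfb_j\ \text{ if }s=\mu/\lambda .
\]
The function $\sfb_j$ and its derivatives are bounded. This is clear if $s_*>0$. If $s_*=0$, the root is real and regular, so $\Im\tau_j$ vanishes identically for $s=0$, and Taylor's formula applies. Distinct critical roots have the same imaginary part, so $|\sfa_j-\sfa_k|\gtrsim1$ for $j\neq k$.

Let $R$ be the matrix whose rows are the polynomials
\[
\tau^a\,\mathbf p/\mathbf p_\pm\quad(0\le a<\deg p_\pm),\qquad i^{1-a}\,\mathbf p/(\tau-\tau_j)^a\quad(j\in J,\ 1\le a\le r_j).
\]
By partial fractions, $R$ is invertible. We have
\[
RMR^{-1}=\mathcal D=\diag\big(M_+,M_-,(\tau_j-iS)_{j\in J}\big),
\]
where $M_\pm$ is the companion matrix of $\mathbf p_\pm$. The column $Re_m$ lists the coefficients of $\tau^{m-1}$ in the rows, so it is constant. Its blocks $\pm$ are last basis vectors, and its blocks $j$ equal $e_1$. Put $\gamma=i\mathbf qR^{-1}=(\gamma_+,\gamma_-,(\gamma_j))$. The row $(j,r_j)$ is the only row of $R$ that does not vanish at $\tau_j$. This has two consequences:
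\begin{enumerate}
\item[(a)] $|\gamma_{j,r_j}|\gtrsim1$ if $q_*$ does not vanish at the root $j$;
\item[(b)] for degenerate $j$, the entry $(j,2)$ of $(\nabla_x\mathbf p)R^{-1}$ is zero, because $\nabla_x\mathbf p$ vanishes at the double root $\tau_j$.
\end{enumerate}

We recall Hautus' lemma \cite{Hau}. If a row $\gamma$ annihilates no eigenvector of a matrix $B$ whose eigenvalue has non-negative real part, then for some column $\mathsf v$ all eigenvalues of $B-\mathsf v\gamma$ have negative real part. At the base point, that is, for the data $(p_*,q_*,\eta_*,s_*)$, the eigenvectors of $M$ are the multiples of $(1,\tau_*,\dots,\tau_*^{m-1})^\top$. On this vector $\mathbf q$ takes the value $q_*(\tau_*,\eta_*)$. Hence there is a constant column $\mathsf v$ such that the base value of $iM_--s-\mathsf v\gamma_-$ has only eigenvalues with negative real part. In Case II we take $\mathsf v=0$.

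We turn all these functions, including $M$, $\mathbf q$ and $\nabla_x\mathbf p$, into symbols. To do so we compose them with a smooth map from $\R^{2n}$ into the ball of radius $4\ve_*$ about $(0,\eta_*)$, equal to the identity on the ball of radius $3\ve_*$. The algebraic identities above are preserved. For $Kt\le\ve_*$ and $|s-s_*|\le\ve_*$, the operators
\begin{equation}\label{pm}
\Op(iM_+)-s+Kst,\qquad \Op(iM_--\mathsf v\gamma_-)-s+Kst
\end{equation}
differ from their base values by at most $C\ve_*+O(\lambda^{-1/2})$, with $C$ independent of $\ve_*$. We fix $\ve_*$ so small that parts (ii) and (i) of Lemma \ref{basic}, respectively, apply to them and to their perturbations of size $O(\lambda^{-1})$. If $s_*>0$, we also require $\ve_*\le s_*/2$, so that $\lambda\lesssim\mu$.

Cover $\Sigma$ by finitely many of the balls with center $(\eta_*,s_*)$ and radius $\ve_*$. Choose finitely many real smooth functions $\chi$, each supported in one of these balls and in $\{\frac14\le|(\eta,s)|\le1\}$, such that
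\[
\sum_\chi\sum_{\lambda\in2^{\mathbb Z}}\chi(\xi/\lambda,\mu/\lambda)^2=1 .
\]
Write $\chi_\lambda=\chi(D_x/\lambda,\mu/\lambda)$. We consider only pairs $(\chi,\lambda)$ with $\chi_\lambda\neq0$, for which $\lambda\ge\mu$. Let $\ve_0\le\min(1,T)$ be smaller than all the $\ve_*$, and so small that the cutoff does not change the coefficients for $|x|\le\ve_0$.

\emph{Step 2. Frequency localization.} The processes $u_k=e^{\mu\phi}D_t^kv$ satisfy
\begin{align*}
du_k&=(\mu\phi_tu_k+iu_{k+1})\,dt\qquad(0\le k<m-1),\\
du_{m-1}&=\Big[\mu\phi_tu_{m-1}+i\sum_k(\mathcal A_k+\mathcal B_k)u_k+ie^{\mu\phi}F\Big]dt+i\Big[\sum_k\mathcal C_ku_k+e^{\mu\phi}F'\Big]dw .
\end{align*}
Here $\mathcal A_k,\mathcal B_k,\mathcal C_k$ are the operators with coefficients $a_\alpha,b_\beta,c_\beta$ that act on $D_t^ku$ in \eqref{eq}, with $D_x$ replaced by $D_x-i\mu\nabla\varphi$. As polynomials in $(D_x,\mu)$ they have degrees at most $m-k$, $m-1-k$ and $m-1-k$. Put
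\[
\Lambda=(\mu^2+|D_x|^2)^{1/2},\qquad \cE^2=\sum_k\|\Lambda^{m-1-k}u_k\|^2,\qquad W=\sum_k[D_x,\mathcal A_k]u_k .
\]
Both the sum in \eqref{ce} and $\|\Lambda^{-1}W\|$ are $O(\cE)$, and $\cE$ is finite.

For each $(\chi,\lambda)$, let $V=(\lambda^{m-1-k}\chi_\lambda u_k)_{0\le k<m}$. This process is admissible, and $\sum_{\chi,\lambda}\|V\|^2\sim\cE^2$. We use the calculus with parameter $\mu$, in which order $d$ means $|\partial_x^\beta\partial_\xi^\alpha a|\le C_{\alpha\beta}(\mu+|\xi|)^{d-|\alpha|}$. In this calculus $\lambda\chi_\lambda$ has order $1$, uniformly in $\lambda$. Hence
\[
\sum_k[\chi_\lambda,\mathcal A_k]u_k=\lambda^{-1}(\nabla_\eta\chi)_\lambda\cdot W+O(\cE/\lambda).
\]
Likewise, the commutators of $\chi_\lambda$ with $\mathcal B_k$, $\mathcal C_k$ and $\lambda^{-1}[D_x,\mathcal A_k]$, applied to $u_k$, have norm $O(\cE/\lambda)$. The modification of the symbols in Step 1 takes place away from $\{|x|\le\ve_0\}\times\operatorname{supp}\chi(\cdot,s)$, so it causes errors $O(\lambda^{-\infty}\cE)$. Thus, with a matrix symbol $M'$ that collects the lower order terms,
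\begin{equation}\label{V}
dV=\big[\Op(i\lambda M+M')-\mu+K\mu t\big]V\,dt+\tilde f\,dt+e_mG\,dw,\qquad G=\Op(i\mathbf q)V+\tilde g,
\end{equation}
where
\begin{equation}\label{src}
\begin{aligned}
\|\tilde f\|&\lesssim\|\chi_\lambda e^{\mu\phi}F\|+\lambda^{-1}\|(\nabla_\eta\chi)_\lambda\cdot W\|+\cE/\lambda,\\
\|\tilde g\|&\lesssim\|\chi_\lambda e^{\mu\phi}F'\|+\cE/\lambda .
\end{aligned}
\end{equation}
In the same way,
\begin{equation}\label{W}
\lambda^{-1}\chi_\lambda W=i\Op(\nabla_x\mathbf p)V+O(\cE/\lambda).
\end{equation}

\emph{Step 3. Decoupling the drift.} For matrix symbols $H$ and $E$, put $\tilde R=R+\lambda^{-1}HR$. The composition formula gives
\begin{multline*}
\Op(\partial_t\tilde R)+\Op(\tilde R)\Op(i\lambda M+M')-\Op(i\lambda\mathcal D+E)\Op(\tilde R)\\
=\Op\big((Z+i[H,\mathcal D]-E)R\big)+O(\lambda^{-1}),
\end{multline*}
with a symbol $Z$ that does not depend on $H$ and $E$. Let $E$ be the block diagonal part of $Z$. The blocks of $\mathcal D$ have uniformly separated spectra, so the equation $i[H,\mathcal D]=E-Z$ is solved by a symbol $H$. Then $z=\Op(\tilde R)V$ satisfies $\|z\|\sim\|V\|$ and
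\begin{equation}\label{z}
\begin{aligned}
dz&=\big[\Op(i\lambda\mathcal D+E)-\mu+K\mu t\big]z\,dt+f\,dt+\big((Re_m)G+\hat g\big)\,dw,\\
G&=\Op(\gamma)z+g_0 .
\end{aligned}
\end{equation}
Here $\hat g=\lambda^{-1}\Op(HR)e_mG$, and $\|G\|\lesssim\cE+\|\tilde g\|$ by \eqref{V}. With $g=(g_0,\hat g)$ we therefore have
\begin{equation}\label{R}
\cR:=\|f\|+\mu^{1/2}\|g\|\lesssim\|\tilde f\|+\mu^{1/2}\|\tilde g\|+\mu^{1/2}\cE/\lambda .
\end{equation}

\emph{Step 4. The estimate for one piece.} Write $z=(z_+,z_-,(z_j))$. Let $z^\flat$ again be $z$ without the components $z_{j,2}$ with $j$ degenerate. We claim that
\begin{equation}\label{piece}
\|z^\flat\|+\mu^{-1/4}\|z\|\lesssim K^{-1/2}\cR .
\end{equation}

In Case I, the last component of $z_+$ is driven by the noise $G\,dw$, up to a component of $\hat g$. Lemma \ref{basic}(ii) gives
\[
\lambda^{1/2}\|z_+\|+\|G\|\lesssim\mu^{-1/2}\cR .
\]
Then Lemma \ref{basic}(iii) gives $\ell\|z_{j,1}\|\lesssim\cR+\|z_j\|$. If $r_j=2$, then $\lambda\lesssim\mu$, and it also gives $\ell\|z_{j,2}\|\lesssim\mu\|z_{j,1}\|+\cR+\|z_j\|$. Hence $\|z_j\|\lesssim K^{-1}\cR$ for all $j\in J$. The second equation in \eqref{z} now shows that
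\[
\|\Op(\gamma_-)z_-\|\lesssim K^{-1}\cR .
\]
Add and subtract $\lambda\mathsf v\Op(\gamma_-)z_-$ in the drift of $z_-$, and apply Lemma \ref{basic}(i) with the second operator in \eqref{pm}. This gives
\[
\|z_-\|\lesssim\|\Op(\gamma_-)z_-\|+\lambda^{-1}\|f\|+\lambda^{-1/2}(\|G\|+\|g\|)\lesssim K^{-1}\cR .
\]
Thus $\|z\|\lesssim K^{-1}\cR$ in Case I.

In Case II, Lemma \ref{basic}(i) gives $\|z_-\|\lesssim\mu^{-1/2}\|G\|+\mu^{-1}\cR$. The blocks $z_j$ solve \eqref{sys} with $g_0+\Op(\gamma_-)z_-$ in place of $g_0$. By Proposition \ref{core},
\[
\|G\|+\|z^\flat\|+\mu^{-1/4}\|z\|\lesssim K^{-1/2}(\cR+\|G\|).
\]
This proves \eqref{piece} for large $K$.

\emph{Step 5. Summation.} By \eqref{W} and (b), $\lambda^{-1}\|\chi_\lambda W\|\lesssim\|z^\flat\|+\cE/\lambda$. Combine this with \eqref{piece}, \eqref{R} and \eqref{src}, then square and sum over $(\chi,\lambda)$. Since $\sum_{\lambda\ge\mu}\lambda^{-2}\lesssim\mu^{-2}$ over dyadic $\lambda$, we get
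\[
\|\Lambda^{-1}W\|+\mu^{-1/4}\cE\lesssim K^{-1/2}\big(\|\Lambda^{-1}W\|+\|e^{\mu\phi}F\|+\mu^{1/2}\|e^{\mu\phi}F'\|\big)+\mu^{-1/2}\cE .
\]
For large $K$ and $\mu$, the terms with $W$ and $\cE$ on the right are absorbed, and \eqref{ce} follows.

Under the additional assumption of Theorem \ref{main}, no degenerate index occurs in Case II. Then $\|z\|\lesssim K^{-1/2}\cR$ in both cases, and the same summation gives \eqref{ce} without the factor $\mu^{-1/4}$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main}]
Fix a large $K$ and let $\ve_1=\min(T_0,\ve_0^2)$. Take a smooth function $\chi_0$ equal to $1$ on $(-\infty,\ve_1/2]$ and to $0$ on $[\ve_1,\infty)$. If $u$ solves \eqref{eq}, then Proposition \ref{carl} applies to $v=\chi_0(t+|x|^2)u$. The terms $F$ and $F'$ are combinations of derivatives of $u$ of order less than $m$, with bounded coefficients supported in $\ve_1/2\le t+|x|^2\le\ve_1$. On the support of the cutoff,
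\[
-(t+|x|^2)\le\phi\le-\tfrac12(t+|x|^2).
\]
Hence \eqref{ce} gives
\[
\big\|1_{\{t+|x|^2<\ve_1/8\}}u\big\|\lesssim\mu^{3/4}e^{-\mu\ve_1/8}\big(\|F\|+\|F'\|\big).
\]
Letting $\mu\to\infty$, we find that $u=0$ for $t+|x|^2<\ve_1/8$, a.s.\ on $\Omega_{\ve_0}$.

For the second assertion, apply the stronger form of \eqref{ce} to the equation with $b_\beta=0$, and include $\sum_\beta b_\beta D_{t,x}^\beta v$ in $F$. For large $K$ this term is absorbed by the left side, and the argument above applies unchanged.

Finally, $\mathcal K$ is compact, so finitely many of the events $\Omega_{\ve_0}$, attached to different pairs $(p_*,q_*)$, cover $\Omega$ up to a null set. The smallest of the corresponding numbers $\ve_1$ determines $T'$ and $U'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} E. Bernardi and A. Lanconelli, Regularization by noise for Gevrey well-posedeness of a weakly hyperbolic operator, arXiv:2603.05050 (2026).

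\bibitem{Cal} A.-P. Calder\'on, Uniqueness in the Cauchy problem for partial differential equations, \emph{Amer. J. Math.} 80 (1958), 16--36.

\bibitem{Coh} P. Cohen, \emph{The non-uniqueness of the Cauchy problem}, O.N.R. Technical Report 93, Stanford University, 1960.

\bibitem{Hau} M. L. J. Hautus, Stabilization, controllability and observability of linear autonomous systems, \emph{Indag. Math.} 32 (1970), 448--455.

\bibitem{H59} L. H\"ormander, On the uniqueness of the Cauchy problem II, \emph{Math. Scand.} 7 (1959), 177--190.

\bibitem{H63} L. H\"ormander, \emph{Linear Partial Differential Operators}, Springer, 1963.

\bibitem{H83} L. H\"ormander, Uniqueness theorems for second order elliptic differential equations, \emph{Comm. Partial Differential Equations} 8 (1983), 21--64.

\bibitem{LL} Z. Liao and Q. L\"u, Unique continuation property for stochastic wave equations, arXiv:2601.21854 (2026).

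\bibitem{LZ1} X. Liu and X. Zhang, Calder\'on-type uniqueness theorem for stochastic partial differential equations, arXiv:1011.6105 (2010).

\bibitem{LZ2} X. Liu and X. Zhang, The theory of stochastic pseudo-differential operators and its applications, I, arXiv:1103.0138 (2011).

\bibitem{PP} \'E. Pardoux and S. Peng, Adapted solution of a backward stochastic differential equation, \emph{Systems Control Lett.} 14 (1990), 55--61.

\bibitem{Pli} A. Pli\'s, A smooth linear elliptic differential equation without any solution in a sphere, \emph{Comm. Pure Appl. Math.} 14 (1961), 599--617.

\bibitem{Wat} K. Watanabe, On the uniqueness of the Cauchy problem for certain elliptic equations with triple characteristics, \emph{T\^ohoku Math. J.} 23 (1971), 473--490.

\bibitem{WB} J. C. Willems and G. L. Blankenship, Frequency domain stability criteria for stochastic systems, \emph{IEEE Trans. Automat. Control} 16 (1971), 292--299.

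\bibitem{Zem} M. Zeman, On the uniqueness of the Cauchy problem for partial differential operators with multiple characteristics, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 7 (1980), 257--285.

\bibitem{Zui} C. Zuily, \emph{Uniqueness and Non-Uniqueness in the Cauchy Problem}, Birkh\"auser, 1983.

\bibitem{Zw} M. Zworski, \emph{Semiclassical Analysis}, Graduate Studies in Mathematics 138, American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
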